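\documentclass[envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tim}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}

\title{On the Worst-Case Distribution of the Stabilization Time in Herman's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Herman's algorithm reduces any odd number of tokens on a ring of $N$
processors to one, by letting the tokens move at random and annihilate in
pairs. Its expected stabilization time is known to be at most $4N^2/27$, and
three equally spaced tokens attain this value when $3$ divides~$N$. This paper
goes beyond the mean and compares distributions.

We prove that three tokens, spaced as evenly as the ring allows, maximize the
expectation of every nondecreasing convex function of the stabilization time.
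This holds for every $N$, for every probability of passing a token, and for
the asynchronous variant. In particular it identifies the exact worst case for
all moments and all exponential moments.

We also prove that the same configuration is the most likely to miss a
timeout~$t$, provided that $t \ge N^2/3$ for fair coins, with corresponding
thresholds for the other variants. Some restriction on $t$ is needed in
general: for short timeouts the statement fails with strongly biased coins and
in the asynchronous variant. The case of fair coins and short timeouts remains
open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed system is called self-stabilizing if it finds its own way back
to correct behavior after its state has been corrupted. The notion is due to
Dijkstra~\cite{D74}. Its standard example is a ring of $N$ processors that
should contain exactly one token, but may contain several after a fault.

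Herman~\cite{Herman90} gave a randomized solution for rings of identical
processors. In every round each token either stays or advances one position
clockwise, according to a fair coin, and two tokens that land on the same
processor disappear. The implementation keeps the number of tokens odd, so
after some random time $\tim$ exactly one token is left.

Most work on the algorithm concerns the worst case of $\E\tim$. McIver and
Morgan~\cite{MM05} conjectured that it arises from the \emph{equilateral}
configuration, which has three evenly spaced tokens and
$\E\tim \approx 4N^2/27$. Kiefer, Murawski, Ouaknine, Worrell and
Zhang~\cite{KMOWZ11} proved $\E\tim \le 0.64N^2$, and also treated biased coins
and an asynchronous variant. The optimal constant $4/27$ was later obtained by
Bruna et al.~\cite{BGKOW16} and, independently, by Cs\'oka, M\'esz\'aros and
Pongr\'acz~\cite{CMP}.

The mean says little about unusually slow recoveries, and these are what
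matters when one has to set a timeout. It is therefore natural to ask whether
the equilateral configuration is worst in a stronger sense. Among
configurations with three tokens it maximizes $\Pr(\tim>t)$ for
every~$t$~\cite{KMOWW12}. For arbitrary configurations, \cite{CMP} proves a
sharp bound on $\E\alpha^{\tim}$ for one particular base~$\alpha$, and extends
it to smaller bases subject to an optimization claim tested by computer. The
same paper suggests that $\Pr(\tim>t)$ is maximized by the equilateral
configuration for all~$t$, with no restriction on the number of tokens.

Our main result, Theorem~\ref{thm:convex}, says that the equilateral
configuration maximizes $\E f(\tim)$ for every nondecreasing convex
function~$f$. In other words, its stabilization time is the largest in the
increasing convex order. The theorem covers every $N$, biased coins, and the
asynchronous variant. Taking $f(x)=x$ gives the exact worst-case mean, also
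when $3$ does not divide~$N$. Taking $f(x)=\alpha^x$ makes the conditional
result of~\cite{CMP} unconditional and extends it to all $\alpha\ge1$.

In Theorem~\ref{thm:tail} we prove the suggested inequality for $\Pr(\tim>t)$
for all $t$ beyond an explicit threshold, which is $N^2/3$ for fair coins.
Proposition~\ref{prop:full} shows that a threshold cannot be avoided in
general. With strongly biased coins, or asynchronously, a ring full of tokens
is more likely than the equilateral configuration to miss a short timeout. We
do not settle the case of fair coins and $t<N^2/3$.

The main arguments appear in the body of the paper, and the supporting
statements are proved in the appendix.

\paragraph{Related Work.}
We use the trigonometric potential of~\cite{CMP}, together with the strategy
of that paper of following the potential until three tokens remain. What we
add is a time-dependent weight for the potential, a comparison on three-token
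configurations that is valid at all times, and a correction for rings whose
size is not a multiple of~$3$. The comparison rests on the classical principle
that averaging creates no sign changes~\cite{Karlin68}.

Alternating sums over pairs of particles appear in Balding's analysis of
annihilating systems~\cite{Balding88}, which was carried over to Herman's
algorithm in~\cite{KMOWZ11}. Pfaffian formulas for the correlation functions
of such systems on a ring have recently been given in~\cite{PTZ26}. We need
only the expected number of tokens, for which we give a direct derivation.

\section{Preliminaries}\label{sec:prelim}

The processors are numbered $1,\ldots,N$ clockwise, where $N\ge3$. Herman's
implementation by bits requires $N$ to be odd, but our results do not. A
\emph{configuration} $z$ consists of an odd number $M=M(z)$ of token positions
$z(1)<\cdots<z(M)$. As in~\cite{KMOWZ11} we put $m=(M-1)/2$ and
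$z_{uv}=z(v)-z(u)$. The \emph{gaps} of $z$ are the $M$ clockwise distances
between consecutive tokens; they sum to~$N$. A gap of length $1$ is a
\emph{unit gap}. We call $z$ \emph{legitimate} if $M=1$, and
\emph{equilateral} if $M=3$ and any two gaps differ by at most~$1$. Up to
rotation there is one equilateral configuration, which we denote by~$z_*$.

In the \emph{synchronous} protocol with parameter $r\in(0,1)$, time is
integer-valued, and in each step the tokens advance independently with
probability~$r$. In the \emph{asynchronous} protocol of~\cite{KMOWZ11}, time
is continuous, and the tokens advance independently at rate $\lambda>0$. In
both, two tokens on the same processor are removed. We set $D=r(1-r)$ in the
first case and $D=\lambda$ in the second.

We write $\tim_z$ for the time needed to reach a legitimate configuration
from~$z$, and $\tim_*$ for $\tim_{z_*}$. With $x_+=\max(x,0)$, define
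\[
 p_t(z)=\Pr(\tim_z>t) \qquad\text{and}\qquad U_t(z)=\E(\tim_z-t)_+\,.
\]
For any function $F$ of the configuration, $F^*$ stands for $F(z_*)$.

For the synchronous protocol let $z'$ be the random successor of~$z$, and let
$PF(z)=\E F(z')$. For integers $t\ge0$ we have
\[
 p_{t+1}=Pp_t\,,\qquad U_t=\sum_{s\ge t}p_s\,,\qquad U_{t+1}=PU_t=U_t-p_t\,.
\]
We write $\Delta h(x)=h(x+1)-2h(x)+h(x-1)$, and we use the constants
\[
 \delta=4\sin^2\frac{\pi}{2N}\,,\quad \eps=D\delta\,,\quad
 \mu_k=4D\sin^2\frac{k\pi}{N}\,,\quad \mu=\mu_1=(4-\delta)\eps\,.
\]
Unless stated otherwise, the index $k$ ranges over $1\le k<N/2$.

\section{Bounds on $\tim$ for Arbitrary Configurations}\label{sec:results}

For three tokens the mean is known exactly.

\begin{proposition}[\cite{MM05,KMOWZ11}]\label{prop:triangle}
In both protocols, a configuration $z$ with three gaps $a,b,c$ has
$\E\tim_z=abc/(DN)$.
\end{proposition}

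For arbitrary configurations and $r=\frac12$, Herman's bound $O(N^2\log N)$
was lowered to $2N^2$ in~\cite{FMP06,MM05}, to about $0.94N^2$
in~\cite{Nakata05}, and to $0.64N^2$ in~\cite{KMOWZ11}. The last bound is a
special case of $(\frac{\pi^2}{8}-\frac{29}{27})N^2/D$. Further improvements
to $N^2/6$~\cite{FZ15} and about $0.156N^2$~\cite{Haslegrave14} preceded the
bound $N^2/(27D)$, which is proved in~\cite{BGKOW16} for $r=\frac12$ and
in~\cite{CMP} for all~$r$, with analogues in continuous time. The following
theorem implies all these bounds for the two protocols.

\begin{theorem}\label{thm:convex}
Consider the synchronous protocol with any $r\in(0,1)$, or the asynchronous
protocol with any $\lambda>0$. For all $N\ge3$, all configurations~$z$, and
all nondecreasing convex functions $f:[0,\infty)\to\R$,
\[
 \E f(\tim_z)\le \E f(\tim_*)\,.
\]
\end{theorem}

The distribution of $\tim_*$ is explicit (see Section~\ref{sec:expr}), so the
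right-hand side can be evaluated. Here are two instances.

\begin{corollary}\label{cor:explicit}
In both protocols,
\[
 \max_z \E\tim_z=\frac1{DN}\Bigl\lfloor\frac N3\Bigr\rfloor
 \Bigl\lfloor\frac{N+1}3\Bigr\rfloor\Bigl\lfloor\frac{N+2}3\Bigr\rfloor\,.
\]
In the synchronous protocol, let $1<\alpha<1/(1-\mu)$, and define
$\theta\in(0,\pi/N)$ by $4D\sin^2\theta=1-1/\alpha$. If $3$ divides~$N$, then
\[
 \max_z \E\alpha^{\tim_z}=\frac{3}{1+2\cos(2N\theta/3)}\,.
\]
\end{corollary}

The choice $\alpha=1/(1-\eps)$ gives the bound $3/2$ of~\cite{CMP}, and the
conditional result there concerns $1\le\alpha\le1/(1-\eps)$. The range in the
corollary cannot be extended, because $\E\alpha^{\tim_*}$ is infinite for
$\alpha\ge1/(1-\mu)$.

The indicator function of a missed timeout is not convex. For it we have the
following theorem.

\begin{theorem}\label{thm:tail}
In both protocols, for all $N\ge3$, all configurations~$z$, and all times
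$t\ge N^2/(12D)$,
\[
 \Pr(\tim_z>t)\le\Pr(\tim_*>t)\,.
\]
\end{theorem}

For large $N$ the right-hand side is about $0.06$ at the threshold.

A nondecreasing convex function can be written as
$f(x)=f(0)+\int(x-t)_+\,d\nu(t)$ for a nonnegative measure $\nu$ on
$[0,\infty)$. So Theorem~\ref{thm:convex} amounts to the inequalities
$U_t(z)\le U_t^*$ for $t\ge0$. In the synchronous protocol $U_t$ is linear
between consecutive integers, and integer $t$ suffice. The asynchronous case
of both theorems follows by letting $r\to0$, and rings with $N\le6$ can be
solved explicitly. Both points are settled in Appendix~\ref{app:reduction}.
\emph{In Sections \ref{sec:expr}--\ref{sec:tail} the protocol is synchronous,
and in Sections \ref{sec:convex} and~\ref{sec:tail} we assume $N\ge7$.}

\section{Expressions for the Distribution of $\tim$}\label{sec:expr}

Call $h:\{0,\ldots,N\}\to\R$ \emph{skew} if $h(N-x)=-h(x)$ for all~$x$. For
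such $h$ define
\[
 [h](z)=\sum_{u<v}(-1)^{v-u-1}h(z_{uv})
 \qquad\text{and}\qquad \langle h\rangle(z)=[h](z)-m\,h(0)\,.
\]
Then $\langle h\rangle$ vanishes on legitimate configurations, and it equals
$h(a)+h(b)+h(c)-h(0)$ on a configuration with three gaps $a,b,c$.

\begin{lemma}\label{lem:alt}
For every skew $h$ we have
$P\langle h\rangle=\langle h\rangle+D\,[\Delta h]$.
\end{lemma}

\paragraph{The Number of Tokens.}
Put $\gamma_k=\frac2N\cot\frac{k\pi}N$ and $q_k(t)=(1-\mu_k)^t$, and define
\[
 w_t(x)=\sum_k\gamma_k\,q_k(t)\sin\frac{2\pi kx}{N}\qquad(x\in\Z)\,.
\]
Then $w_{t+1}=w_t+D\Delta w_t$ and $w_t(0)=0$. For $t=0$ this is the finite
Fourier series of the sawtooth, so $w_0(x)=1-2x/N$ for $0<x<N$. Since $M$ is
odd, $\sum_{u<v}(-1)^{v-u-1}=m$ and $\sum_{u<v}(-1)^{v-u-1}z_{uv}=0$. Hence
$[w_0]=m$, and Lemma~\ref{lem:alt} gives $P^tm=[w_t]$. With
$S_k=\gamma_k\,[\sin(2\pi k\,\cdot/N)]$ we obtain
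\begin{equation}\label{eq:first-moment}
 p_t\;\le\;P^tm\;=\;[w_t]\;=\;\sum_k q_k(t)\,S_k\,,
 \qquad\text{with equality if } M\le3
\end{equation}
(cf.~\cite{Balding88,KMOWZ11,KMOWW12}). Lemma~\ref{lem:alt} also gives
$PS_k=(1-\mu_k)S_k$. If three angles sum to a multiple of~$2\pi$, the sum of
their sines has modulus at most $3\sqrt3/2$. Therefore
\begin{equation}\label{eq:Sstar}
 |S_k^*|\le\frac{3\sqrt3}{2}\,\gamma_k\le\frac{3\sqrt3}{\pi k}<\frac{1.654}{k}\,.
\end{equation}

\begin{proposition}\label{prop:geometric}
Let $N\ge7$. Then $p^*_{t+1}\ge(1-\mu)\,p^*_t$ for all $t\ge0$. Consequently,
\[
 \mu\,U_t^*\ge p_t^*\qquad\text{and}\qquad
 (1-\mu)^t\le p_t^*\le S_1^*\,(1-\mu)^t\,.
\]
\end{proposition}

\paragraph{A Potential.}
The potential of~\cite{CMP} and its complement are
\[
 \Psi(z)=\Bigl|\sum_{u=1}^M(-1)^ue^{i\pi z(u)/N}\Bigr|^2
 \qquad\text{and}\qquad W=1-\Psi=2\,\langle\cos(\pi\,\cdot/N)\rangle\,.
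\]
The last identity follows by expanding the square.

\begin{lemma}[cf.~\cite{CMP}]\label{lem:potential}
\begin{enumerate}
\item[(a)] We have $0\le W\le1$ and $PW=W-\eps\,(M-1+W)$.
\item[(b)] For three gaps $a,b,c$ we have
 $W=8\sin\frac{\pi a}{2N}\sin\frac{\pi b}{2N}\sin\frac{\pi c}{2N}\le W^*$.
\item[(c)] If $N\ge7$, then $\delta<0.2$, $\Psi^*\le0.37\,\delta$,
 $W^*>0.926$, and $\Psi^*/W^*\le0.4\,\delta$.
\end{enumerate}
\end{lemma}

\paragraph{Maximizing over Three Tokens.}
The functions that we need to maximize do not always increase when two gaps
are made more equal. The following weaker condition is enough.

\begin{lemma}\label{lem:balance}
Let $h$ be skew. Suppose that for each $n\in\{2,\ldots,N-1\}$ the set
\[
 J_n=\{a\in\Z : 0<a<n,\ \Delta h(a)+\Delta h(n-a)<0\}
\]
is an interval of integers, possibly empty. Then
$\langle h\rangle(z)\le\max(0,\langle h\rangle^*)$ whenever $M(z)\le3$.
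\end{lemma}

\section{Convex Functions of $\tim$}\label{sec:convex}

If $3$ does not divide~$N$, then $W^*<1$, and a configuration with more tokens
can have a larger value of $W$ than $z_*$ has. We repair this by rescaling on
three-token configurations only. Define
\[
 \Phi(z)=\begin{cases}W(z)/W^*&\text{if }M(z)=3\,,\\ W(z)&\text{otherwise.}\end{cases}
\]
Then $0\le\Phi\le1=\Phi^*$, and $\Phi$ vanishes on legitimate configurations.
The rescaling slows the decrease of the potential, but enough of it survives.

\begin{lemma}\label{lem:drift}
On configurations with $M\ge5$ we have
\begin{enumerate}
\item[(a)] $1-P\Phi\ge(1-\eps)(1-\Phi)+\mu+\eps/4$;
\item[(b)] $\Phi-P\Phi\ge3.4\,\eps$.
\end{enumerate}
\end{lemma}

At time $t$ we give the potential the weight
\[
 \kappa_t=\min\Bigl(U_t^*,\ \frac{W^*(1-\eps)^t}{\pi\eps}\Bigr)\,.
\]

\begin{lemma}\label{lem:weights}
For all $t\ge0$ we have $\mu\kappa_t\ge p_t^*$ and
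$\kappa_{t+1}\le(1-\eps)\kappa_t$. Moreover $3.4\,\eps\kappa_0\ge1$.
\end{lemma}

The central step is the next proposition. It bounds from below how much faster
than $z_*$ any other three-token configuration stabilizes.

\begin{proposition}\label{prop:three}
If $M(z)\le3$, then for all $t\ge0$,
\begin{equation}\label{eq:main}
 U_t(z)\le U_t^*-\kappa_t\,(1-\Phi(z))\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $h(x)=\sum_{s\ge t}w_s(x)-2(\kappa_t/W^*)\cos(\pi x/N)$. By
\eqref{eq:first-moment} we have $\langle h\rangle=U_t-\kappa_t\Phi$ for
$M\le3$, and $\langle h\rangle^*=U_t^*-\kappa_t\ge0$. So it suffices to verify
the hypothesis of Lemma~\ref{lem:balance}.

Fix $n\in\{2,\ldots,N-1\}$. For $s\ge0$ and $a\in\Z$ define
\begin{align*}
 \psi_s(a)&=w_s(a)+w_s(n-a)\,,\\
 \chi_s(a)&=\psi_s(a)-\beta\,(1-\eps)^s\cos\frac{\pi(a-n/2)}{N}\,,
 \qquad\text{where }\ \beta=\frac{4\eps\kappa_t}{W^*(1-\eps)^t}\cos\frac{\pi n}{2N}\,.
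\end{align*}
Both $\psi_s$ and $\chi_s$ are advanced in $s$ by the operator $1+D\Delta$.
Since $D\Delta\sum_{s\ge t}w_s=-w_t$, we have
$-D(\Delta h(a)+\Delta h(n-a))=\chi_t(a)$. Let
$I=\{a\in\Z:|a-n/2|\le N/2\}$, which contains $\{0,\ldots,n\}$. We show by
induction on $s$ that
\[
 A_s=\{a\in I:\chi_s(a)>0\}
\]
is an interval. Then so is $J_n=A_t\cap(0,n)$.

On $I$, the function $\psi_0$ equals $2-2n/N$ for $0<a<n$, equals $1-2n/N$ for
$a\in\{0,n\}$, and equals $-2n/N$ elsewhere. The definition of $\kappa_t$
gives
\[
 0\le\beta\le\frac4\pi\sin\frac{\pi(N-n)}{2N}<2-\frac{2n}N\,,
\]
and the cosine in $\chi_s$ is nonnegative on~$I$. Hence
$\{1,\ldots,n-1\}\subseteq A_0\subseteq\{0,\ldots,n\}$, and $A_0$ is an
interval.

Next we check that the endpoints of $I$ never belong to~$A_s$. The function
$\psi_s$ is $N$-periodic and symmetric about $n/2$. So the differences
$d_s(x)=\psi_s(x-\frac12)-\psi_s(x+\frac12)$, defined for $x\in\Z+\frac12$,
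are antisymmetric about both $n/2$ and $(n+N)/2$. Between these two points
$d_0$ is nonnegative. Suppose the same holds for~$d_s$, and let $x$ lie
strictly between them. Each of $d_s(x\pm1)$ is then nonnegative or equal to
$-d_s(x)$, so $d_{s+1}(x)\ge(1-4D)\,d_s(x)\ge0$. Thus every $\psi_s$ takes its
minimum at the endpoints of~$I$. As $\psi_s$ sums to zero over a period, we
get $\chi_s\le\psi_s\le0$ there.

For the induction step, consider a finite sequence $(x_a)$ whose positive
entries are consecutive. The sequence $(rx_a+(1-r)x_{a+1})$, which is shorter
by one, has the same property. Indeed, two positive neighbors give a positive
entry, two nonpositive neighbors give a nonpositive entry, and mixed pairs
occur only at the two ends of the positive block. The operator $1+D\Delta$ is
this averaging followed by the averaging with $r$ and $1-r$ exchanged. So if
$A_s$ is an interval, the positive entries of $\chi_{s+1}$ in the interior of
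$I$ are consecutive. There are none at the endpoints, so $A_{s+1}$ is an
interval.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:convex}]
Let $H_t=U_t^*-\kappa_t(1-\Phi)$. We show that $U_t\le H_t$ on all
configurations, that is, that \eqref{eq:main} holds for any number of tokens.
This suffices because $\Phi\le1$. By Proposition~\ref{prop:three} only the
case $M\ge5$ remains.

Let $t=0$. For $M\ge5$, Lemmas \ref{lem:drift}(b) and~\ref{lem:weights} give
\[
 H_0-PH_0=\kappa_0(\Phi-P\Phi)\ge1=U_0-PU_0\,.
\]
So $U_0-H_0$ is a bounded submartingale along the run until at most three
tokens are left. This happens almost surely, and at that moment
$U_0-H_0\le0$. Hence $U_0\le H_0$ everywhere.

Now assume $U_t\le H_t$ everywhere. For $M\ge5$, Lemmas \ref{lem:drift}(a)
and~\ref{lem:weights} give
\begin{align*}
 U_{t+1}=PU_t&\le U_t^*-\kappa_t(1-P\Phi)\\
 &\le U_t^*-\mu\kappa_t-(1-\eps)\kappa_t(1-\Phi)\\
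 &\le U_t^*-p_t^*-\kappa_{t+1}(1-\Phi)=H_{t+1}\,.
\end{align*}
This completes the induction.
\qed
\end{proof}

\section{Timeouts}\label{sec:tail}

To prove Theorem~\ref{thm:tail} we wait until the term $k=1$ dominates the sum
in~\eqref{eq:first-moment}. At that time $p_t\le p_t^*\Phi$ holds up to a
small additive error. The spare term $\eps/4$ in Lemma~\ref{lem:drift}(a) then
removes the error in finitely many steps. We need two lemmas.

\begin{lemma}\label{lem:late}
Let $\mu t\ge2.5$.
\begin{enumerate}
\item[(a)] We have $q_2(t)\le0.004\,q_1(t)$, and $q_k(t)\le25^{-k}q_1(t)$ for
 $k\ge3$.
\item[(b)] If $M(z)\le3$, then $p_t(z)\le p_t^*\,\Phi(z)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:modes}
On all configurations, $S_1\le S_1^*\,\Phi$ and $S_k\le(2k+1)^2/(4k+1)$.
\end{lemma}

Since $\eps\le\mu$, Lemma~\ref{lem:drift}(a) implies
\begin{equation}\label{eq:contract}
 P\Phi\le(1-\mu)\Phi-\eps/4\qquad\text{for }M\ge5\,.
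\end{equation}

\begin{proof}[of Theorem~\ref{thm:tail}]
Let $t\ge N^2/(12D)$, and put $\ell=\lceil1/(3\mu)\rceil$ and $t_1=t-\ell$. As
$N\ge7$, we have $\mu t\ge\frac13N^2\sin^2\frac\pi N>3.07$ and
$\mu\ell<\frac13+\sin^2\frac\pi7<0.53$. So Lemma~\ref{lem:late} applies at all
times $s\ge t_1$. Define
\[
 \eta_s=\max_z\,\bigl(p_s(z)-p_s^*\,\Phi(z)\bigr)\ \ge 0\,.
\]
It suffices to show $\eta_t=0$.

We first bound $\eta_{t_1}$, writing $q_k$ for $q_k(t_1)$. By
\eqref{eq:first-moment} and~\eqref{eq:Sstar} we have
$q_1S_1^*\le p^*_{t_1}+\sum_{k\ge2}1.654\,q_k/k$. Applying
\eqref{eq:first-moment} to an arbitrary configuration, and then Lemmas
\ref{lem:modes} and~\ref{lem:late}(a), we get
\[
 \eta_{t_1}\le\sum_{k\ge2}\Bigl(\frac{(2k+1)^2}{4k+1}+\frac{1.654}{k}\Bigr)q_k
 \le\sum_{k\ge2}(k+1.61)\,q_k\le0.015\,(1-\mu)^{t_1}\,.
\]

Now let $s\ge t_1$. For $M\ge5$, inequality \eqref{eq:contract} and
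Proposition~\ref{prop:geometric} give
\[
 p_{s+1}=Pp_s\le p_s^*\,P\Phi+\eta_s\le p^*_{s+1}\Phi+\eta_s-\eps p_s^*/4\,.
\]
For $M\le3$ we have $p_{s+1}\le p^*_{s+1}\Phi$ by Lemma~\ref{lem:late}(b).
Hence $\eta_{s+1}\le(\eta_s-\eps p_s^*/4)_+$. Finally, $\eps\ge\mu/4$ and
$p_s^*\ge(1-\mu)^s$, so
\[
 \sum_{s=t_1}^{t-1}\frac{\eps p_s^*}4
 \ge\frac{1-(1-\mu)^\ell}{16}\,(1-\mu)^{t_1}
 \ge\frac{1-e^{-1/3}}{16}\,(1-\mu)^{t_1}>0.017\,(1-\mu)^{t_1}\,.
\]
This exceeds $\eta_{t_1}$, and so $\eta_t=0$.
\qed
\end{proof}

\section{The Full Configuration}\label{sec:full}

For odd~$N$, the \emph{full} configuration has a token on every processor. For
large $N$ its expected stabilization time is well below that
of~$z_*$~\cite{KMOWZ11}. However, it cannot stabilize in as few token passes
as $z_*$ can, and this is decisive when passes are rare.

\begin{proposition}\label{prop:full}
Let $N\ge5$ be odd and let $z$ be the full configuration. Then
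$\Pr(\tim_z>t)>\Pr(\tim_*>t)$ in each of the following cases:
\begin{enumerate}
\item[(a)] the protocol is synchronous, $t=\lfloor N/3\rfloor$, and $r$ is
 sufficiently small;
\item[(b)] the protocol is asynchronous and $t>0$ is sufficiently small.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g=\lfloor N/3\rfloor$ and $m=(N-1)/2$, so that $g<m$. Stabilizing from
$z$ takes $m$ collisions, and thus at least $m$ passes. So $\Pr(\tim_z\le t)$
is $O(r^m)$ in case~(a) and $O(t^m)$ in case~(b). From $z_*$ it is enough that
the rear token of a shortest gap advances $g$ times while the other two tokens
stay. So $\Pr(\tim_*\le t)$ is $\Omega(r^g)$ in case~(a) and $\Omega(t^g)$ in
case~(b).
\qed
\end{proof}

For example, if $N=5$, then $\Pr(\tim_z\le1)=5D^2$ and $\Pr(\tim_*\le1)=D$, so
case~(a) applies as soon as $r(1-r)<1/5$. In particular, the convexity
assumption in Theorem~\ref{thm:convex} cannot be dropped.

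\section{Conclusions and Future Work}\label{sec:conclusions}

The equilateral configuration is the worst case of Herman's algorithm for
every nondecreasing convex cost of the stabilization time, and for every
timeout $t\ge N^2/(12D)$. Both statements are exact for each ring size, and
both hold synchronously and asynchronously.

For fair coins we know of no counterexample at any timeout, and the question
raised in~\cite{CMP} stays open for $t<N^2/3$. By
Proposition~\ref{prop:full}, a positive answer would have to use the value
of~$r$. It would also be interesting to find the true threshold for the other
variants. We have not tried to optimize the constant $1/12$, and our
counterexamples leave room for a threshold of order~$N/D$.

\newpage
\appendix

\section{The Asynchronous Protocol and Small Rings}\label{app:reduction}

\subsection{The Asynchronous Protocol}

We deduce Theorems \ref{thm:convex} and~\ref{thm:tail} for the asynchronous
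protocol from the synchronous case. Fix $N$ and~$\lambda$. Let $Q$ be the
generator of the asynchronous protocol, restricted to the configurations that
are not legitimate. It is invertible, since stabilization is almost sure. Let
$P_\tau$ be the corresponding restriction of the synchronous transition matrix
for $r=\lambda\tau$. Then $P_\tau=\mathrm{Id}+\tau Q+O(\tau^2)$. As
$\tau\to0$,
\[
 P_\tau^{\lceil t/\tau\rceil}\mathbf 1\to e^{tQ}\mathbf 1
 \qquad\text{and}\qquad
 \tau\,P_\tau^{\lceil t/\tau\rceil}(\mathrm{Id}-P_\tau)^{-1}\mathbf 1
 \to e^{tQ}(-Q)^{-1}\mathbf 1\,.
\]
That is, the synchronous quantities $p_{\lceil t/\tau\rceil}$ and
$\tau U_{\lceil t/\tau\rceil}$ converge to the asynchronous $p_t$ and~$U_t$.
This transfers Theorem~\ref{thm:convex}. If $t>N^2/(12\lambda)$, then
$\lceil t/\tau\rceil\ge N^2/(12r(1-r))$ for small~$\tau$, which transfers
Theorem~\ref{thm:tail}. The case $t=N^2/(12\lambda)$ follows by continuity.

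\subsection{Rings with $N\le6$}

Consider the synchronous protocol. For $N\le4$ every configuration is
legitimate or equilateral. Let $N\in\{5,6\}$. The sum in
\eqref{eq:first-moment} has two terms, with $\mu_{1,2}=(5\mp\sqrt5)D/2$ for
$N=5$, and $\mu_1=D$, $\mu_2=3D$ for $N=6$. If $z$ has $j$ unit gaps, the
expected number of collisions in the first step is~$jD$. Taking $t=0$ and
$t=1$ in the formula for $P^tm$ gives
\[
 S_1+S_2=m\qquad\text{and}\qquad\mu_1S_1+\mu_2S_2=jD\,.
\]
Write $q_k=q_k(t)$. For three tokens it follows that $p_t=q_2+S_1(q_1-q_2)$,
with $S_1=(\mu_2-jD)/(\mu_2-\mu_1)$. Since $z_*$ has the fewest unit gaps,
$p_t\le p_t^*$ for all~$t$. We also find $1.17<S_1^*\le1.5$.

Up to rotation there is just one configuration with five tokens, and it has
$S_1=S_2=1$. The probability of a step without collision is
\[
 r^5+(1-r)^5=1-5D+5D^2 \qquad\text{or}\qquad
 \sum_{i=0}^5r^i(1-r)^{5-i}=1-4D+3D^2
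\]
for $N=5$ or $N=6$, respectively. In both cases it equals
$(1-\mu_1)(1-\mu_2)$. Subtracting from $P^tm$ the probability that five tokens
remain, we get $p_t=q_1+q_2-q_1q_2$. Hence
\begin{equation}\label{eq:small}
 \frac{p_t^*-p_t}{q_2}=(S_1^*-1)\,\frac{q_1}{q_2}+q_1-S_1^*\,.
\end{equation}
If $t\ge N^2/(12D)$, then $q_1/q_2\ge e^{2Dt}>e^4$, so \eqref{eq:small} is
positive. This proves Theorem~\ref{thm:tail}.

For Theorem~\ref{thm:convex} we use a single-crossing argument
(cf.~\cite{KN63}). The right-hand side of \eqref{eq:small} is convex in $t$
and vanishes at $t=0$. So once $p_t^*-p_t$ is positive, it stays positive.
Therefore $U_t^*-U_t\ge\min(0,U_0^*-U_0)$. Summing $p_t$ over~$t$, and using
Proposition~\ref{prop:triangle}, we have
\begin{align*}
 U_0&=\frac1D-\frac1{5D-5D^2}\le\frac4{5D}=U_0^*&&\text{for }N=5\,,\\
 U_0&=\frac4{3D}-\frac1{4D-3D^2}\le\frac4{3D}=U_0^*&&\text{for }N=6\,.
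\end{align*}
Hence $U_t\le U_t^*$ for all~$t$.
\qed

\section{Proof of Lemma~\ref{lem:alt}}

The formula defining $\langle h\rangle$ makes sense for any integers
$z(1)\le\cdots\le z(M)\le z(1)+N$ with $M$ odd. It is invariant under two
operations.
\begin{itemize}
\item Replace the list by $z(2),\ldots,z(M),z(1)+N$. The term
 $(-1)^vh(z_{1v})$ becomes $(-1)^{M-v}h(N-z_{1v})$, which has the same value.
 The other terms do not change.
\item Delete two equal entries $z(u)=z(u+1)$. The two terms that pair them
 with any third entry cancel each other. Their own term is $h(0)$, and its
 loss is compensated by the decrease of~$m$. The other signs do not change.
\end{itemize}
So we may compute $\langle h\rangle(z')$ from the moved positions, without
reducing them modulo $N$ and without removing collided tokens. Each $z_{uv}$
then increases by $1$ with probability~$D$, decreases by $1$ with
probability~$D$, and otherwise stays the same. The lemma follows by linearity
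of expectation.
\qed

\section{Proofs of Proposition~\ref{prop:geometric} and Corollary~\ref{cor:explicit}}

We first compute the generating function of~$\tim_*$, for any $N\ge3$. Fix
$0<x<1$. For $0\le g\le N$ let $a_t(g)=1-2g/N-w_t(g)$ and
$G(g)=(1-x)\sum_{t\ge0}x^ta_t(g)$. Then $G(0)=1$ and $G(N)=-1$. For $0<g<N$ we
have $a_0(g)=0$ and $a_{t+1}(g)=a_t(g)+D\Delta a_t(g)$, so
\[
 G(g)=\sum_{t\ge1}x^t\bigl(w_{t-1}(g)-w_t(g)\bigr)
 \qquad\text{and}\qquad G(g)=x\bigl(G(g)+D\Delta G(g)\bigr)\,.
\]
The unique solution of this boundary value problem is
$G(g)=\sinh((N-2g)\vartheta)/\sinh(N\vartheta)$, where $\vartheta>0$ satisfies
$4D\sinh^2\vartheta=1/x-1$. If $g_1,g_2,g_3$ are the gaps of~$z_*$, then
\eqref{eq:first-moment} yields
\begin{equation}\label{eq:pgf}
 \E x^{\tim_*}=\sum_{j=1}^3\frac{\sinh((N-2g_j)\vartheta)}{\sinh(N\vartheta)}\,.
\end{equation}

\begin{proof}[of Proposition~\ref{prop:geometric}]
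We factor \eqref{eq:pgf} in the manner familiar from passage times of
birth-and-death chains~\cite{Keilson79}. For $0<\nu\le1$, let
$\varphi_\nu=\nu x/(1-(1-\nu)x)$ be the generating function of the geometric
distribution on $\{1,2,\ldots\}$ with parameter~$\nu$. Then
$1/\varphi_\nu=1+4D\sinh^2\vartheta/\nu$. For odd $K\ge1$ we have the standard
product
\[
 \sinh(K\vartheta)=K\sinh\vartheta\prod_{1\le k<K/2}
 \Bigl(1+\frac{\sinh^2\vartheta}{\sin^2(k\pi/K)}\Bigr)\,,
\]
and for even $K$ there is an additional factor $\cosh\vartheta$.

Let $g$ be a gap of $z_*$ and put $K=N-2g$. Since $N\ge7$, we have
$N/4\le g<N/2$, so $1\le K\le N/2$. As $K$ and $N$ have the same parity,
\[
 G(g)=\frac KN\cdot
 \frac{\prod_{1\le k<N/2}\varphi_{\mu_k}}{\prod_{1\le k<K/2}\varphi_{\nu_k}}\,,
 \qquad\text{where }\ \nu_k=4D\sin^2\frac{k\pi}K\,.
\]
For $1\le k<K/2$ we have $(k+1)/N\le k/K<1/2$. So $\varphi_{\mu_{k+1}}$ occurs
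in the numerator, and $\mu_{k+1}\le\nu_k$. It follows that
\[
 \frac{\varphi_{\mu_{k+1}}}{\varphi_{\nu_k}}
 =\frac{\mu_{k+1}}{\nu_k}+\Bigl(1-\frac{\mu_{k+1}}{\nu_k}\Bigr)\varphi_{\mu_{k+1}}
\]
is a probability generating function. The factor $\varphi_{\mu_1}$ is not used
in this pairing, and the three weights $K/N$ sum to~$1$. Hence $\tim_*$ is
distributed as $X+Y$, where $X$ is geometric with parameter $\mu$ and $Y$ is
an independent nonnegative integer random variable.

For every integer $s$ we have $\Pr(X>s+1)\ge(1-\mu)\Pr(X>s)$. Conditioning on
$Y$ gives $p^*_{t+1}\ge(1-\mu)p_t^*$, and summing a geometric series gives
$\mu U_t^*\ge p_t^*$. The sequence $p_t^*/(1-\mu)^t$ is thus nondecreasing. It
starts at~$1$ and converges to $S_1^*$ by~\eqref{eq:first-moment}.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:explicit}]
By Theorem~\ref{thm:convex} both maxima are attained at~$z_*$. The first
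formula is then Proposition~\ref{prop:triangle}. By \eqref{eq:first-moment}
and $S_1^*>0$, the series $\E x^{\tim_*}$ converges for positive $x$ exactly
when $x<1/(1-\mu)$. Both sides of \eqref{eq:pgf} are rational in~$x$, so we
may put $x=\alpha$ and $\vartheta=i\theta$. For $g_j=N/3$ this gives
$3\sin(N\theta/3)/\sin(N\theta)=3/(1+2\cos(2N\theta/3))$.
\qed
\end{proof}

\section{Proofs of Lemmas \ref{lem:potential} and~\ref{lem:balance}}

\begin{proof}[of Lemma~\ref{lem:potential}]
(a) We have $D\Delta\cos(\pi x/N)=-\eps\cos(\pi x/N)$ and
$2\,[\cos(\pi\,\cdot/N)]=W+M-1$, so the formula for $PW$ follows from
Lemma~\ref{lem:alt}. Clearly $W\le1$. To see that $W\ge0$, write the sum in
the definition of $\Psi$ as $Z=|Z|e^{i\phi}$. The cyclic relabeling from the
proof of Lemma~\ref{lem:alt} changes only the sign of~$Z$. By applying it or
its inverse repeatedly, we can arrange that the angles
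$\theta_u=\pi z(u)/N-\phi$ lie in $[0,\pi)$. Then $|Z|$ is, up to sign, the
alternating sum of the decreasing sequence $\cos\theta_1,\ldots,\cos\theta_M$.
As $M$ is odd, this sum lies between $\cos\theta_M$ and $\cos\theta_1$. So
$|Z|\le1$.

(b) The formula is the identity
$\cos A+\cos B+\cos C-1=4\sin\frac A2\sin\frac B2\sin\frac C2$, valid for
$A+B+C=\pi$. The product is largest at $z_*$ because $\log\sin$ is concave.

(c) We have $\delta\le4\sin^2\frac\pi{14}<0.2$. If $3$ divides $N$, then
$\Psi^*=0$. Otherwise $z_*$ has two gaps equal to $n=(N\pm1)/3$, and
$n/N\le3/8$. The identity $(2\cos y-1)\cos\frac y2=\cos\frac{3y}2$ gives
\[
 \Psi^*=\Bigl(2\cos\frac{\pi n}N-1\Bigr)^2
 =\frac{\delta}{4\cos^2(\pi n/(2N))}
 \le\frac{\delta}{4\cos^2(3\pi/16)}<0.37\,\delta\,.
\]
The last two bounds follow, since $0.37/0.926<0.4$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:balance}]
Consider $\Gamma(a,b,c)=h(a)+h(b)+h(c)-h(0)$ on triples of nonnegative
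integers with sum~$N$. It vanishes if an entry is~$0$. We may assume that its
maximum is positive. Choose a maximizer with the least sum of squares, and
suppose that two of its entries differ by at least~$2$. Let $n$ be their sum,
and put $F(a)=\Gamma(a,n-a,N-n)$. Then $F$ is symmetric about $n/2$, vanishes
at $0$ and~$n$, and has $\Delta F<0$ exactly on~$J_n$.

If $J_n$ is empty, then $F$ is convex and so $F\le0$, a contradiction.
Otherwise $J_n=\{j+1,\ldots,n-j-1\}$ for some $j\ge0$. Then $F$ is concave on
$[j,n-j]$, and convex on $[0,j]$ and on $[n-j,n]$. Hence
$F\le\max(0,F(\lfloor n/2\rfloor))$. So we may replace the two entries by
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and we obtain a maximizer with a
smaller sum of squares. This contradiction shows that the chosen maximizer is
equilateral.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:drift}}

Let $M=M(z)\ge5$. Then $\Phi(z)=W(z)$ and $P\Phi(z)=PW(z)+L$, where
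\[
 L=\frac{\Psi^*}{W^*}\;\E\bigl[W(z')\,\mathbf 1_{M(z')=3}\bigr]\,.
\]
By Lemma~\ref{lem:potential}(a) and $\mu=(4-\delta)\eps$, the two claims are
equivalent to
\[
 \text{(a)}\quad L/\eps\le M-\tfrac{17}4+\delta
 \qquad\text{and}\qquad
 \text{(b)}\quad L/\eps\le M-4.4+W(z)\,.
\]
We use parts (b) and~(c) of Lemma~\ref{lem:potential} throughout. A collision
can occur only across a unit gap, and across a given unit gap it has
probability~$D$.

If $M\ge7$, then $L\le\Psi^*MD\le0.37\,M\eps$. Both claims follow from
$0.63\,M\ge4.41$.

Let $M=5$, and let $j$ be the number of unit gaps. As $N\ge7$, we have
$j\le4$. For each unit gap~$i$, let $y_i$ be the three-token configuration
obtained by deleting the two tokens that bound it. Given a collision across
gap~$i$, the configuration $z'$ is distributed as the successor of~$y_i$. Two
simultaneous collisions result in $W(z')=0$. Therefore
\begin{equation}\label{eq:collide}
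 \E\bigl[W(z')\,\mathbf 1_{M(z')=3}\bigr]=D\sum_iPW(y_i)
 =D\sum_i\bigl((1-\eps)W(y_i)-2\eps\bigr)\,,
\end{equation}
and so
\begin{equation}\label{eq:loss}
 \frac L\eps\le\sum_i\frac{\Psi^*}{\delta}\cdot\frac{W(y_i)}{W^*}\,.
\end{equation}

\paragraph{Claim (a).}
We must show $L/\eps\le0.75+\delta$. Every term in \eqref{eq:loss} is at most
$0.37$, and also at most $0.4\,W(y_i)$. If $y_i$ has a unit gap, then
\[
 W(y_i)\le8\sin\frac\pi{2N}\,\sin^2\frac{\pi(N-1)}{4N}=2\sqrt\delta-\delta\,.
\]
If it has two, then $W(y_i)\le8\sin^2\frac\pi{2N}=2\delta$. Note that $y_i$
inherits the two gaps of $z$ that are neither equal nor adjacent to gap~$i$,
and that different $i$ give different pairs of gaps.
\begin{itemize}
\item If $j\le2$, then $L/\eps\le0.74$.
\item If $j=3$, at most one $y_i$ inherits both of the longer gaps. So
 $L/\eps\le0.37+0.8\,(2\sqrt\delta-\delta)$. This is less than $0.75+\delta$,
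 because the polynomial $1.8x^2-1.6x+0.38$ has no real root.
\item If $j=4$, two of the $y_i$ inherit two unit gaps, and the other two
 inherit one. So
 $L/\eps\le1.6\,\delta+0.8\,(2\sqrt\delta-\delta)<0.72+\delta$.
\end{itemize}

\paragraph{Claim (b).}
The left-hand side of \eqref{eq:collide} is at most
$PW(z)=(1-\eps)W(z)-4\eps$. For $r=\frac12$, where $D=\frac14$, this gives
\[
 \sum_iW(y_i)\le4\,W(z)\,.
\]
This inequality does not involve~$r$, so we may use it for every~$r$. With
\eqref{eq:loss} it yields $L/\eps\le1.6\,W(z)$. By claim~(a) we also have
$L/\eps<0.95$. Hence $L/\eps-W(z)\le\frac38\,L/\eps<0.6$, as required.
\qed

\section{Proof of Lemma~\ref{lem:weights}}

\paragraph{The Inequality $\mu\kappa_t\ge p_t^*$.}
Proposition~\ref{prop:geometric} gives $\mu U_t^*\ge p_t^*$. It remains to
show $p_t^*\le C\,(1-\eps)^t$, where $C=(4-\delta)W^*/\pi$. Put
$\xi=\eps/\mu=1/(4-\delta)<0.264$. By Proposition~\ref{prop:geometric} and
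Bernoulli's inequality,
\[
 p_t^*\le(p_t^*)^\xi\le(S_1^*)^\xi(1-\mu)^{\xi t}\le(S_1^*)^\xi(1-\eps)^t\,.
\]
If $N\ge8$, then $\delta<0.153$ and $W^*\ge1-0.37\,\delta>0.943$, so
\eqref{eq:Sstar} gives
\[
 (S_1^*)^\xi<1.654^{0.264}<1.15<C\,.
\]
If $N=7$, then $W^*=1-(2\cos\frac{2\pi}7-1)^2>0.938$, and \eqref{eq:Sstar}
gives $S_1^*\le\frac{3\sqrt3}7\cot\frac\pi7<1.55$. So
$(S_1^*)^\xi<1.13<C$.

\paragraph{The Inequality $\kappa_{t+1}\le(1-\eps)\kappa_t$.}
By the Markov property, Proposition~\ref{prop:triangle}, and
$\eps\le\pi^2D/N^2$, we have $U_t^*\le p_t^*N^2/(27D)\le p_t^*/\eps$. Hence
$U^*_{t+1}=U_t^*-p_t^*\le(1-\eps)U_t^*$. The other term in the definition of
$\kappa_t$ shrinks by exactly the factor $1-\eps$.

\paragraph{The Inequality $3.4\,\eps\kappa_0\ge1$.}
On three-token configurations, $W-PW=\eps(2+W)\le3\eps$. Summing along a run
from $z_*$ gives $W^*\le3\eps U_0^*$. Therefore $\kappa_0=W^*/(\pi\eps)$, and
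the claim follows from $3.4\cdot0.926>\pi$.
\qed

\section{Proof of Lemma~\ref{lem:late}}

Write $q_k=q_k(t)$.

(a) We have $q_k/q_1\le e^{-(\mu_k-\mu)t}\le e^{-2.5(\mu_k/\mu-1)}$. For $k=2$
we use $\mu_2/\mu=4\cos^2\frac\pi N>3.24$ and $e^{-5.6}<0.004$. Let $k\ge3$.
The function $\sin(kx)/\sin x$ decreases on $(0,\pi/k)$, and $N\ge2k+1$. So
\[
 \frac{\mu_k}{\mu}\ge\frac{\sin^2(k\pi/(2k+1))}{\sin^2(\pi/(2k+1))}
 =\frac1{4\sin^2(\pi/(4k+2))}\ge\frac{(2k+1)^2}{\pi^2}\ge1+1.3k\,.
\]
The claim follows from $e^{3.25}>25$.

(b) Let $h(x)=w_t(x)-2(p_t^*/W^*)\cos(\pi x/N)$. Then
$\langle h\rangle=p_t-p_t^*\Phi$ for $M\le3$, and $\langle h\rangle^*=0$. We
verify the hypothesis of Lemma~\ref{lem:balance}. Fix~$n$, and for $0<a<n$ put
$\theta=\pi(a-n/2)/N\in(-\frac\pi2,\frac\pi2)$. Then
\[
 -D\bigl(\Delta h(a)+\Delta h(n-a)\bigr)=\sum_kB_k\cos(2k\theta)-B\cos\theta\,,
\]
where $B_k=2\gamma_k\mu_kq_k\sin(k\pi n/N)$, and $B$ does not depend on~$a$.
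So $J_n$ is the set on which the even function
$R(\theta)=\sum_kB_k\cos(2k\theta)/\cos\theta$ exceeds~$B$. It suffices to
show that $R$ decreases on $(0,\frac\pi2)$.

We have $\gamma_k\mu_k=\frac{4D}N\sin\frac{2\pi k}N$ and
$|\sin kx|\le k|\sin x|$. Hence $B_1>0$ and $|B_k|\le B_1k^2q_k/q_1$. Now
\[
 R'(\theta)\cos^2\theta
 =\sum_kB_k\bigl(\cos(2k\theta)\sin\theta-2k\sin(2k\theta)\cos\theta\bigr)\,.
\]
For $k=1$ the bracket equals $-\sin\theta\,(1+2\cos^2\theta)$. For $k\ge2$ its
modulus is at most
$\sin\theta\,(1+4k^2\cos^2\theta)\le2k^2\sin\theta\,(1+2\cos^2\theta)$. By
part~(a), $\sum_{k\ge2}2k^4q_k/q_1<0.2$. So $R'<0$ on $(0,\frac\pi2)$.
\qed

\section{Proof of Lemma~\ref{lem:modes}}

\paragraph{The Bound on $S_1$.}
Divide the inequality of Lemma~\ref{lem:late}(b) by $(1-\mu)^t$ and let
$t\to\infty$. This gives $S_1\le S_1^*\Phi$ for $M\le3$. By Lemmas
\ref{lem:potential}(b) and~\ref{lem:drift}(b), $\Phi$ is positive on all
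configurations that are not legitimate. Let $\Lambda\ge S_1^*>0$ be the
maximum of $S_1/\Phi$ over them. Then $S_1\le\Lambda\Phi$ everywhere. If the
maximum were attained at some $z$ with $M\ge5$, then \eqref{eq:contract} would
give
\[
 (1-\mu)S_1(z)=PS_1(z)\le\Lambda\,P\Phi(z)<(1-\mu)\Lambda\Phi(z)=(1-\mu)S_1(z)\,.
\]
So it is attained with $M=3$, and $\Lambda=S_1^*$.

\paragraph{The Bound on $S_k$.}
Let $n$ range over the $N$ odd integers in $(-N,N]$, and put
\[
 \beta_n=\frac{\pi n}{2N}\,,\qquad Z_n=\sum_u(-1)^ue^{2i\beta_nz(u)}\,,\qquad
 \rho_n=\frac{|Z_n|^2}{N^2\sin^2\beta_n}\,.
\]
We claim that $\sum_n\rho_n=1$. For $0\le x\le N$ let
$\sigma(x)=(-1)^{|\{u\,:\,z(u)\le x\}|}$, so that $\sigma(N)=-\sigma(0)$.
Summation by parts gives
\[
 Z_n=\frac12\sum_{x=1}^N\bigl(\sigma(x)-\sigma(x-1)\bigr)e^{2i\beta_nx}
 =\frac{1-e^{2i\beta_n}}2\sum_{x=1}^N\sigma(x)e^{2i\beta_nx}\,,
\]
and the claim is Parseval's identity for~$\sigma$.

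Let $\omega=k\pi/N$. Extend $F(x)=\sin(2\omega x)$ from $\{0,\ldots,N\}$ to
$\Z$ by $F(x+N)=-F(x)$. The extension is even. On $\{0,\ldots,N-1\}$, the
function $\Delta F+4\sin^2\omega\cdot F$ vanishes except at~$0$, where it
equals $2\sin2\omega$. Expanding in the functions $e^{2i\beta_nx}$, we find
\[
 F(x)=\frac{\sin2\omega}{2N}\sum_n\frac{e^{2i\beta_nx}}{\sin^2\omega-\sin^2\beta_n}\,.
\]
The denominators are nonzero because $n$ is odd. It follows that
\begin{align*}
 S_k(z)&=-\frac{\gamma_k}2\sum_{u,v}(-1)^{u+v}F(z_{uv})\\
 &=\frac{\cos^2\omega}{N^2}\sum_n\frac{|Z_n|^2}{\sin^2\beta_n-\sin^2\omega}
 =\sum_n\frac{\rho_n}{1-\tan^2\omega\,\cot^2\beta_n}\,.
\end{align*}
The terms with $|n|<2k$ are nonpositive. For $|n|\ge2k+1$ we have
$\tan\omega\,\cot|\beta_n|\le\omega/|\beta_n|\le2k/(2k+1)$, because
$(\tan x)/x$ increases on $(0,\frac\pi2)$. Hence
\[
 S_k(z)\le\Bigl(1-\frac{4k^2}{(2k+1)^2}\Bigr)^{-1}=\frac{(2k+1)^2}{4k+1}\,.
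\]
\qed

\end{document}
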